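# Lamellar spacing of eutectics under uniaxial stress: a sum rule and the self-consistent front

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directional solidification of a lamellar eutectic under uniaxial stress at small Péclet number. Kappey, Kassner and Misbah estimated the stress-induced change of the spacing for a triangular front with prescribed heights and equal elastic constants. We show that the mean elastic energy density on the front equals that of the bulk laminate, for any front shape, elastic contrast and misfit. The direct effect of stress on the spacing therefore vanishes at the eutectic composition. For small contact angles we then determine the front self-consistently, to all orders in the stress. The leading shift of the minimum-undercooling spacing has no adjustable parameter and is caused by the diffusive distortion of the lamellas, which a triangular front omits. Its sign is established for every composition. A nonzero shift is found at the next order for a symmetric eutectic, where none had been predicted. For this system we also obtain the spectrum of spacing modulations. Stress raises the smallest stable spacing and moves the onset of lamella elimination to a finite wave number.

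## I. INTRODUCTION

The surface of a uniaxially stressed crystal in contact with its melt tends to corrugate, because material in the crests is partly unloaded. This is the Asaro-Tiller-Grinfeld (ATG) instability [1]. In directional solidification it is opposed by the thermal gradient. Durand, Cantat and co-workers showed that stresses of about one bar can nevertheless change the stability range of a dilute alloy considerably [2].

Near a eutectic composition the solid grows as alternating lamellas of two phases, α and β. Jackson and Hunt (JH) calculated the undercooling as a function of the spacing λ, using the diffusion field of a planar front [3]. Its minimum, at $\lambda_{JH}$, sets the scale of observed spacings. If the lamellas grow normal to the envelope of the front, $\lambda_{JH}$ is also the smallest stable spacing [4]. Later analyses found a lower stability limit [5,6], and Akamatsu *et al.* established a substantial overstability by experiment and simulation [7].

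Kappey, Kassner and Misbah (KKM) added uniaxial stress to the JH theory [8]. To our knowledge theirs is still the only analytic prediction for this problem. Elastic effects in lamellar growth have since been studied by phase-field simulation [9].

The main formula of KKM rests on four assumptions:

- The front consists of triangles whose heights are free parameters.
- These heights respond neither to the stress nor to the spacing.
- The two solids have the same elastic constants.
- The spacing is that of minimum undercooling.

In Sec. III we derive a relation between undercooling and spacing that needs none of them. In Sec. IV we calculate the front and the shift of the minimum, and in Sec. V we examine stability. Section III is exact within the model of Sec. II. Sections IV and V are systematic expansions in the contact angles, in which the stress is not assumed small.

## II. MODEL EQUATIONS

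We use the two-dimensional one-sided model of Ref. [8], with isotropic surface tensions, local equilibrium and the frozen temperature field $T=T_e+Gz$. The front is $z=\zeta(x)$, the pulling velocity is $V$, and $l=2D/V$ is the diffusion length. An overbar denotes the average over $x$ in one period, and $\langle\;\rangle_i$ the average over a lamella of phase $i=\alpha,\beta$.

Concentrations are measured from the eutectic point in units of the miscibility gap $\Delta\tilde c$. The solids then have $c_\alpha=\eta_e-1$ and $c_\beta=\eta_e$, where $\eta_e$ is the α fraction of an alloy of eutectic composition.

We work in the usual limit in which $\lambda/l$ and $d_0/\lambda$ tend to zero, $d_0$ being a capillary length. The concentration $c$ at the front is then small, and the α fraction η obeys the lever rule

$$\eta=\eta_e-c_\infty , \tag{1}$$

where $c_\infty$ is the alloy composition. The stress-induced change of η discussed by KKM is smaller by a factor $d_0/\lambda$ than the leading effect retained here.

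Let $\chi=1-\eta$ on α and $\chi=-\eta$ on β. Then $c_i=c_\infty-\chi$, and for any function $f$

$$\overline{\chi f}=\eta(1-\eta)\left(\langle f\rangle_\alpha-\langle f\rangle_\beta\right). \tag{2}$$

On the scale of λ the concentration is harmonic. Mass conservation at the front reads $D\,\partial_nc=c_iv_n$, with the normal pointing into the liquid. In a steady state,

$$c=c_0+\frac2l\,(\phi+c_\infty z),\qquad \nabla^2\phi=0,\qquad -\partial_n\phi=\chi\,n_z . \tag{3}$$

Here φ vanishes far ahead of the front. The constant $c_0$, related to the amplitude of the boundary layer, is an unknown.

The solid is linearly elastic and coherent. Its energy density is

$$W=\tfrac12(\varepsilon-\varepsilon^i):C^i:(\varepsilon-\varepsilon^i),$$

with positive definite stiffnesses $C^i$ and misfit strains $\varepsilon^i$. Stresses are counted from the hydrostatic state at the pressure of the liquid. As in Ref. [8], the front is free of traction, and $\sigma_{xx}=\sigma_0$ deep in the solid. We write $w(x)$ for the value of $W$ on the front. For an isotropic phase in plane strain, $w=\sigma_{tt}^2/2E'$ with $E'=E/(1-\nu^2)$.

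At the triple junctions of an untilted pattern the contact angles satisfy

$$\gamma_\alpha\sin\vartheta_\alpha+\gamma_\beta\sin\vartheta_\beta=\gamma_{\alpha\beta},\qquad \gamma_\alpha\cos\vartheta_\alpha=\gamma_\beta\cos\vartheta_\beta , \tag{4}$$

where $\gamma_i$ is the tension between solid $i$ and the liquid.

Near the eutectic point, the grand potential density of the liquid exceeds that of solid $i$ by $L_i(T_e-T)/T_e+b\,c_ic$. Here $L_i$ is the latent heat per volume, and $b$ is the second derivative of the free energy density of the liquid with respect to $c$. Equating this excess to $\gamma_i\kappa+w$, with κ the curvature, gives the Gibbs-Thomson condition

$$\gamma_i\kappa+w+g_i\zeta-b\,c_ic=0,\qquad g_i=L_iG/T_e . \tag{5}$$

This is the condition used by KKM, with capillary lengths $d_0^i=\gamma_i/(b|c_i|)$. It makes explicit that the liquidus slopes $m_i$ obey the Gibbs-Konovalov relation $m_iL_i\Delta\tilde c=T_e\,b\,|c_i|$, with the same $b$ for both phases [10].

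## III. JACKSON-HUNT THEORY FOR AN ARBITRARY INTERFACE

KKM argued that for unequal elastic constants the elastic problem with fixed boundaries is overdetermined. We first show that it is well posed.

Deep in the solid there is a laminate state $\mathbf u^\infty$ with uniform strain in each phase. It has $\sigma_{xx}=\sigma_0$, $\sigma_{xz}=0$, and a common value of $\varepsilon_{zz}$ fixed by $\overline{\sigma_{zz}}=0$. Its mean energy density $w_\infty$ does not depend on λ. For isotropic phases without misfit, Hooke's law gives

$$w_\infty=\frac{\sigma_0^2}{2}\left[\;\overline{\left(\frac{1-\nu'^2}{E'}\right)}+\frac{\big(\overline{\nu'}\big)^2}{\overline{E'}}\right],\qquad \nu'=\frac{\nu}{1-\nu}. \tag{6}$$

This state leaves a traction $\sigma^\infty\mathbf n$ on the front. Its resultant, $\int(\sigma^\infty_{zz}\mathbf e_z-\sigma_0\zeta'\mathbf e_x)\,dx$, vanishes. The periodic correction $\mathbf v$ that removes the traction minimizes

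$$\int_{\rm solid}W_2(\mathbf v)+\int_{\rm front}(\sigma^\infty\mathbf n)\cdot\mathbf v ,$$

where $W_2$ is the quadratic part of $W$. Periodicity excludes rotations. By Korn's inequality and the Lax-Milgram lemma, a minimizer exists and is unique up to a translation. Its stress decays with depth. Thus a solution always exists, although in general it is not homogeneous.

We do not need this solution explicitly. Let the front consist of smooth arcs with finite slopes, let $\mathbf u$ be the full displacement field, and put $\mathbf u^h(x,z)=\mathbf u(x,z-h)$ with $h>0$. We evaluate

$$I=\int_{\rm solid}\left[W(\mathbf u^h)-W(\mathbf u)\right]$$

over one period in two ways.

First, the material properties do not depend on $z$. The shift therefore adds a slab of laminate of thickness $h$ at depth and removes the strip $\zeta-h<z<\zeta$.

Second, $W$ can be expanded about $\mathbf u$. The linear term vanishes on integration by parts, because $\mathbf u$ is in equilibrium, the front is free, and $\mathbf u^h-\mathbf u$ tends to a constant at depth, where the net force is zero. Hence

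$$\int_{\rm strip}W(\mathbf u)+\int_{\rm solid}W_2(\mathbf u^h-\mathbf u)=h\lambda\,w_\infty . \tag{7}$$

We divide by $h$ and let $h\to0$. Both terms are nonnegative, so $\bar w\le w_\infty$ by Fatou's lemma. In particular, $w$ is integrable.

To obtain equality we must control the stress singularities at the junctions. At a distance $r$ from a junction, the leading singular part of $\mathbf u$ solves the homogeneous problem for two bonded wedges. It consists of terms $r^\tau$, possibly multiplied by logarithms [11].

Suppose that ${\rm Re}\,\tau\le\frac12$. Integrability of $w$ then forces the strain of this singular part to vanish on both free faces. It thus has the Cauchy data of a rigid motion there, and it vanishes by Holmgren's uniqueness theorem.

Consequently there is a $\tau_0\in(\frac12,1)$ such that $|\nabla\mathbf u|=O(r^{\tau_0-1})$ and $|\nabla\partial_z\mathbf u|=O(r^{\tau_0-2})$ in each phase. Splitting the second integral in (7) at $r=2h$ shows that it is $O(h^{2\tau_0})=o(h)$. We arrive at the sum rule

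$$\boxed{\;\eta\langle w\rangle_\alpha+(1-\eta)\langle w\rangle_\beta=w_\infty\;} \tag{8}$$

A corrugation redistributes the elastic energy density along the front but cannot change its mean. Equation (8) is an instance of the conservation law of Eshelby and Rice [12], and comparison with a translated field is a standard device of regularity theory [13]. What matters here is that neither the lamella boundaries nor the junctions contribute.

We now apply the operation $\eta_e\langle\;\rangle_\alpha+(1-\eta_e)\langle\;\rangle_\beta$ to (5), which eliminates $c_0$. We define $L_e=\eta_eL_\alpha+(1-\eta_e)L_\beta$ and

$$\Delta T=-\frac{G}{L_e}\left[\eta_eL_\alpha\langle\zeta\rangle_\alpha+(1-\eta_e)L_\beta\langle\zeta\rangle_\beta\right].$$

This is the mean of the two lamella undercoolings with weights proportional to $1/m_i$. It reduces to the JH undercooling when the two are equal, which we do not assume. The curvature integrates to $2\sin\vartheta_i$ over a lamella. With (1)–(3) and (8) we obtain

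$$\boxed{\;\frac{L_e}{T_e}\Delta T=\frac A\lambda+B\lambda\,\frac{P[\zeta]}{P(\eta)}+w_\infty+c_\infty\left(\langle w\rangle_\alpha-\langle w\rangle_\beta\right)\;} \tag{9}$$

where

$$A=\frac{2\eta_e}{\eta}\gamma_\alpha\sin\vartheta_\alpha+\frac{2(1-\eta_e)}{1-\eta}\gamma_\beta\sin\vartheta_\beta,\qquad B=\frac{2b}{l}\,\frac{\eta_e(1-\eta_e)}{\eta(1-\eta)}\,P(\eta),$$

$$P[\zeta]=\frac{\overline{\chi\phi}+c_\infty\overline{\chi\zeta}}{\lambda},\qquad P(\eta)=\sum_{n\ge1}\frac{\sin^2n\pi\eta}{(n\pi)^3}. \tag{10}$$

In $P[\zeta]$ the field φ is evaluated on the front. For a planar front $P[\zeta]=P(\eta)$, so that $\lambda_{JH}=\sqrt{A/B}$. We write $\Lambda=\lambda/\lambda_{JH}$.

At the eutectic composition, $c_\infty=0$, the elastic term in (9) is the constant $w_\infty$. This holds for every stress, contact angle, elastic contrast and misfit. Stress can then move the minimum only by deforming the front and thereby changing the diffusion field.

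At other compositions, (8) and $w\ge0$ confine the elastic term to the interval between $w_\infty\eta_e/\eta$ and $w_\infty(1-\eta_e)/(1-\eta)$. Within the JH approximation $P[\zeta]=P(\eta)$, comparison of $\Delta T(\lambda_{\min})$ with $\Delta T(\lambda_{JH})$ therefore bounds the global minimum:

$$\frac{(\Lambda_{\min}-1)^2}{\Lambda_{\min}}\le\frac{|c_\infty|\,w_\infty}{\eta(1-\eta)\sqrt{AB}} . \tag{11}$$

No assumption about the shape of the front enters this bound.

## IV. JACKSON-HUNT THEORY FOR THE SELF-CONSISTENT INTERFACE

We now take the contact angles to be of order $\vartheta\ll1$. By (4), $\gamma_\alpha=\gamma_\beta\equiv\gamma$ up to relative order $\vartheta^2$. The phases are taken to be elastically isotropic. Their relative elastic contrast, and the ratio of the misfit stress to $\sigma_0$, may be of order ϑ.

We also set $g_\alpha=g_\beta=g$. This restriction is unnecessary for a nearly isothermal front, where $g_i\zeta$ is constant on each lamella.

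With $w_0=\sigma_0^2/2E'$, we keep Λ and the two numbers

$$s=\frac{2w_0\lambda}{\pi\gamma},\qquad \mu=\frac{g\lambda^2}{4\pi^2\gamma} \tag{12}$$

fixed as $\vartheta\to0$. All slopes are then $O(\vartheta)$, and the planar diffusion field is the leading term of an expansion.

Let $|\partial|$ be the operator that multiplies $e^{ikx}$ by $|k|$. We put the origin at the center of an α lamella and write $X=2\pi x/\lambda$. A subscript $n$ denotes the coefficient of $\cos nX$, so that $\chi_n=2\sin(n\pi\eta)/n\pi$. To leading order, the value of φ on the front is

$$\psi=|\partial|^{-1}\chi=\frac{\lambda}{\pi^2}\sum_{n\ge1}\frac{\sin n\pi\eta}{n^2}\cos nX . \tag{13}$$

To first order, slope and contrast affect the stress additively. A corrugation gives $\sigma_{tt}=\sigma_0(1-2|\partial|\zeta)$ [1]. The contrast requires removal of the normal traction $\sigma^\infty_{zz}$, which is constant on each lamella. A normal load of zero mean on an isotropic half-plane produces $\sigma_{xx}=\sigma_{zz}$ at the surface. Therefore

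$$w=w_i-4w_0|\partial|\zeta,\qquad w_i=\frac{(\sigma_0-\sigma_{zz}^{\infty,i})^2}{2E_i'} . \tag{14}$$

The constants $w_i$ are independent of λ. On each lamella, (5) becomes

$$\mathcal L\zeta=b\,c_i\left(c_0+\frac2l\psi\right)-w_i,\qquad \mathcal L=-\gamma\partial_x^2-4w_0|\partial|+g . \tag{15}$$

The front is continuous and has slopes $\pm\vartheta_i$ at the ends of lamella $i$.

Let $\zeta^0$ be the stress-free isothermal profile of JH. It follows by two integrations from

$$-\zeta^{0\,\prime\prime}=\frac{2\vartheta_i}{\lambda_i}+\frac{2b\,c_i}{\gamma l}\left(\psi-\langle\psi\rangle_i\right), \tag{16}$$

where $\lambda_i$ is the width of lamella $i$. The difference $\zeta-\zeta^0$ has zero slope at the junctions and hence no kinks. Subtracting γ times (16) from (15) leaves a piecewise constant right-hand side. For $n\ge1$ this gives

$$n^2(\zeta_n-\zeta_n^0)+(\mu-sn)\,\zeta_n=-Y\chi_n ,$$

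where the unknown $Y$ replaces $c_0$. The condition of zero slope reads $\sum n^2\chi_n(\zeta_n-\zeta^0_n)=0$. With

$$R(y)=\frac{y^2}{y^2-s|y|+\mu},$$

the solution is

$$\zeta_n=R(n)\left(\zeta_n^0-\frac{Y\chi_n}{n^2}\right),\qquad Y=\frac{\sum_n n^2\,[R(n)-1]\,\chi_n\zeta_n^0}{\sum_n R(n)\,\chi_n^2}. \tag{17}$$

Both sums converge absolutely. The solution exists and is unique whenever $n^2-sn+\mu>0$ for all $n\ge1$. This includes the whole range below the ATG threshold (Sec. V).

Inserting (14) in (9), we find

$$\boxed{\;\frac{L_e}{T_e}\Delta T=\frac A\lambda+B\lambda-\frac{8\,c_\infty w_0}{\eta(1-\eta)\,\lambda}\sum_{n\ge1}\zeta_n\sin n\pi\eta+{\rm const}\;} \tag{18}$$

Equations (16)–(18) give the undercooling to all orders in the stress and the gradient, with no free parameter. The elastic contrast enters only the constant.

Consider weak stress and a nearly isothermal front, $s,\mu\ll1$. We may then replace ζ by $\zeta^0$ in (18). We use $\overline{\chi|\partial|\zeta^0}=-\overline{\psi\,\zeta^{0\,\prime\prime}}$, where the second derivative includes the kinks. With (16) this gives

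$$\frac2\lambda\sum_n\zeta^0_n\sin n\pi\eta=\frac2\lambda\sum_i\vartheta_i\left(\langle\psi\rangle_i-\psi_J\right)+\frac{2b\lambda^2}{\gamma l}\Big[\eta_eQ(1-\eta)-(1-\eta_e)Q(\eta)\Big]. \tag{19}$$

Here $\psi_J$ is the value of ψ at a junction, and

$$Q(\eta)=\frac{\eta}{\lambda^2}\left\langle\left(\psi-\langle\psi\rangle_\alpha\right)^2\right\rangle_\alpha \tag{20}$$

depends on η alone.

Since ψ is proportional to λ, the first term on the right of (19) does not depend on the spacing and cannot move the minimum. This is the term that a triangular front imitates. KKM obtain a shift from it because they hold the heights fixed while varying λ, whereas (4) fixes the slopes. The actual shift comes from the second term, which describes the distortion of the lamellas by the diffusion field.

A small addition $C\lambda^2$ to $A/\lambda+B\lambda$ moves the minimum by $\delta\lambda/\lambda=-C\lambda/B$. Hence

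$$\boxed{\;\frac{\delta\lambda_{\min}}{\lambda_{JH}}=\frac{4w_0\lambda_{JH}}{\gamma}\;\frac{\eta-\eta_e}{P(\eta)}\left[\frac{Q(\eta)}{\eta_e}-\frac{Q(1-\eta)}{1-\eta_e}\right]\;} \tag{21}$$

with corrections of order $s^2$, $s\mu$ and $s\vartheta$.

The sign of (21) can be determined for all compositions. Put $a=\pi\eta$, $x=\eta\lambda u/2$ with $0\le u<1$, and $y_\pm=a(1\pm u)/2$. Summing the derivative of (13) gives $-\pi\psi'=\ln(\sin y_+/\sin y_-)$. The derivative of this expression with respect to $u$ is

$$\rho(a,u)=\frac{a\sin a}{2\sin y_+\sin y_-}>0 .$$

Writing the variance in (20) as half the mean squared difference, we have

$$Q(\eta)=\frac{\eta^3}{8\pi^2}\int_0^1\!du_1\int_0^1\!du_2\left[\int_{u_1}^{u_2}\!du\int_0^u\!dv\,\rho(a,v)\right]^2. \tag{22}$$

The function $y\cot y$ is concave on $(0,\pi)$, and $y_++y_-=a$. It follows that

$$\partial_a\ln\rho=\frac1a+\cot a-\frac{y_+\cot y_++y_-\cot y_-}{a}\;\ge\;\frac1a-\frac1{\sin a}\;>\;-\frac1{\pi-a}. \tag{23}$$

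The last step uses $\sin a>a(\pi-a)/\pi$.

Thus $\rho/(1-\eta)$ increases strictly with η. By (22), so does $q(\eta)=Q(\eta)/[\eta^3(1-\eta)^2]$. The ratio

$$\frac{Q(\eta)}{Q(1-\eta)}=\frac{\eta}{1-\eta}\,\frac{q(\eta)}{q(1-\eta)} \tag{24}$$

therefore increases from 0 to ∞. It lies below $\eta/(1-\eta)$ for $\eta<\frac12$ and above it for $\eta>\frac12$.

The bracket in (21) consequently has a single zero $\eta_0$, where it turns from negative to positive. For $\eta_e\ne\frac12$, this zero lies strictly between $\eta_e$ and $\frac12$. We conclude that *to this order stress decreases the spacing if η lies between $\eta_e$ and $\eta_0$, and increases it outside this interval.* For $\eta_e=\frac12$ the interval shrinks to a point.

Two special cases can be worked out in closed form. The first is $\eta=\frac12$. Parseval's identity applied to (13) gives

$$Q(\eta)+Q(1-\eta)=\frac{\eta^2(1-\eta)^2}{12}-\frac{P(\eta)^2}{\eta(1-\eta)} .$$

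With $P=P(\frac12)=0.03392$, Eq. (21) becomes

$$\frac{\delta\lambda_{\min}}{\lambda_{JH}}=\left(\frac1{48P}-16P\right)\frac{c_\infty^2}{\eta_e(1-\eta_e)}\,\frac{w_0\lambda_{JH}}{\gamma}. \tag{25}$$

The numerical factor equals 0.071.

The second case is the eutectic composition. There the elastic term of (18) vanishes, and we need the next order in ϑ. Because of the sum rule, no second-order elasticity is required. Only $P[\zeta]$ has to be expanded.

By (3), $\int\chi\phi\,dx$ is the maximum over trial fields $\tilde\phi$ of

$$2\int\chi\,\tilde\phi(x,\zeta(x))\,dx-\int_{\rm liquid}|\nabla\tilde\phi|^2 .$$

Its first variation about a plane may be taken at fixed field and equals $\int(2\chi\,\partial_z\phi+|\nabla\phi|^2)\,\zeta\,dx$. On the plane, $\partial_z\phi=-\chi$ and $\partial_x\phi=\psi'$. Hence, for $c_\infty=0$,

$$\frac{L_e}{T_e}\Delta T=w_\infty+\frac{2\gamma_{\alpha\beta}}{\lambda}+\frac{2b}{l}\left[\lambda P(\eta)+\overline{(\psi'^2-\chi^2)\,\zeta}\,\right], \tag{26}$$

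with ζ given by (17).

We evaluate (26) for a symmetric eutectic, whose two solids have identical properties and $\eta=\eta_e=\frac12$. We move the origin to a junction, with α to its right, and define

$$O_m=1+\frac13+\dots+\frac1{2m-1},\qquad O_0=0,\qquad Z_k=\sum_{n=1,3,\dots}n^{-k}.$$

Then $P=Z_3/\pi^3$ and $\lambda_{JH}^2=2\pi^3\gamma\vartheta l/(bZ_3)$. Moreover $\psi'+i\chi=(2/\pi)\,{\rm artanh}\,e^{iX}$, so that

$$(\psi'+i\chi)^2=\frac4{\pi^2}\sum_{m\ge1}\frac{O_m}{m}\,e^{2imX}. \tag{27}$$

The real part of (27) is the weight in (26). The imaginary part equals $2(\chi\psi)'$, because ψ vanishes at the junctions.

When the kinks at the junctions $x_j$ are included, (15) takes the form $\mathcal L\zeta=-f+{\rm const}$, with

$$f=2\gamma\vartheta\sum_j\delta(x-x_j)+\frac{2b}{l}\chi\psi . \tag{28}$$

Integrating the imaginary part of (27), we obtain

$$f=\bar f+\frac{8\gamma\vartheta}{\lambda}\sum_{m\ge1}F_m\cos2mX,\qquad F_m=1-\frac{\Lambda^2O_m}{4Z_3m^2},$$

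and therefore

$$\zeta=\bar\zeta-\frac{\vartheta\lambda}{2\pi^2}\sum_{m\ge1}\frac{R(2m)F_m}{m^2}\cos2mX . \tag{29}$$

Equation (26) now reads

$$\frac{L_e}{T_e}\Delta T=w_\infty+\sqrt{AB}\left[\frac1\Lambda+\Lambda-\frac{\vartheta\Lambda}{\pi Z_3}\sum_{m\ge1}\frac{O_m\,R(2m)F_m}{m^3}\right]. \tag{30}$$

For $s,\mu\ll1$ the stress enters through $R(2m)\simeq1+s/2m$, with $s$ proportional to Λ. Let

$$S_1=\sum_{m\ge1}\frac{O_m}{m^4}=1.116,\qquad S_2=\sum_{m\ge1}\frac{O_m^2}{m^6}=1.032 .$$

Minimization of (30) gives the stress-induced shift

$$\frac{\delta\lambda_{\min}}{\lambda_{JH}}=\frac{2S_1-S_2/Z_3}{2\pi^2Z_3}\;\vartheta\,\frac{w_0\lambda_{JH}}{\gamma}=0.060\,\vartheta\,\frac{w_0\lambda_{JH}}{\gamma}. \tag{31}$$

The triangular model predicts no shift for this system. The shift arises because stress deepens the grooves at the junctions and so eases diffusion between neighboring lamellas.

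## V. STABILITY OF THE STRESSED FRONT

For $\vartheta\to0$ the dynamics separates into a fast relaxation of the front and a slow lateral motion of the junctions. We treat them in turn.

Let the lateral positions of the junctions be frozen, and let $c_s(x)$ equal $c_i$ on phase $i$. A displacement $\delta\zeta$ changes the concentration by $\delta c=-D^{-1}|\partial|^{-1}(c_s\,\partial_t\delta\zeta)$. Equation (5) then gives

$$b\,c_s|\partial|^{-1}\left(c_s\,\partial_t\delta\zeta\right)=-D\,\mathcal L\,\delta\zeta . \tag{32}$$

The rates are of order $D\gamma/b\lambda^3\sim V/\vartheta\lambda$. On this time scale the junctions drift by only $O(\vartheta\,\delta\zeta)$. The displacement of the steady diffusion field is also an effect of relative order ϑ. Both omissions in (32) are therefore consistent.

The operator on the left of (32) is symmetric and positive. A growing mode exists precisely when $\gamma k^2-4w_0|k|+g$ is negative for some $k$, that is, when $|\sigma_0|>\sigma_c$ with

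$$\sigma_c^2=E'\sqrt{\gamma g},\qquad \left(\frac{\sigma_0}{\sigma_c}\right)^4=\frac{s^2}{4\mu}. \tag{33}$$

This is the ATG threshold with the thermal gradient in the role of gravity, as for dilute alloys [2].

Below $\sigma_c$ the front follows the junctions adiabatically. We restrict ourselves to the symmetric eutectic, for which (28) holds with the instantaneous positions $x_j$. The force balance allows a junction to rotate rigidly, and the junction advances along the solid-solid boundary. Thus

$$\dot x_j=-\tfrac12V\left[\zeta'(x_j^+)+\zeta'(x_j^-)\right]. \tag{34}$$

Junction coordinates were used as variables by Datye and Langer [4]. Unlike their treatment, (34) does not assume growth normal to an envelope.

We set $x_j=j\lambda/2+\xi e^{i\pi pj+\omega t}$ with fixed $0<p<1$. The wave number of the modulation is $2\pi p/\lambda$. With $n$ running over all odd integers, and omitting the time factor,

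$$\chi=\sum_n\frac{e^{inX}}{i\pi n},\qquad \delta\chi=-\frac{2\xi}{\lambda}\sum_ne^{i(n+p)X},\qquad \delta\psi=-\frac\xi\pi\sum_n\frac{e^{i(n+p)X}}{|n+p|}.$$

The product $\psi\,\delta\chi$ vanishes, because ψ is zero at the junctions. For $\chi\,\delta\psi$, partial fractions give

$$\sum_n\frac1{(2m-n)|n+p|}=\frac{2\,[O_{|m|}+\Phi(p)]}{2m+p},\qquad \Phi(p)=\sum_{n=1,3,\dots}\frac{p^2}{n(n^2-p^2)}. \tag{35}$$

Adding the displaced delta functions, we find

$$\delta f=-\frac{8\pi i\gamma\vartheta\,\xi}{\lambda^2}\sum_{m=-\infty}^{\infty}(2m+p)\,F_m(p)\,e^{i(2m+p)X},\qquad F_m(p)=1-\frac{\Lambda^2}{Z_3}\,\frac{O_{|m|}+\Phi(p)}{(2m+p)^2}. \tag{36}$$

The mean slope at junction 0 changes by $\delta\zeta'+\xi\zeta''$, where $\delta\zeta=-\mathcal L^{-1}\delta f$ and ζ is given by (29). The junction's own kink produces a profile that is even about it and contributes no mean slope. By Poisson summation, omitting this contribution amounts to combining the two Fourier series term by term. Equation (34) then yields

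$$\boxed{\;\omega=\frac{4\vartheta V}{\lambda}\Big\{R(p)F_0(p)+\sum_{m\ne0}\big[R(2m+p)F_m(p)-R(2m)F_m(0)\big]\Big\}\;} \tag{37}$$

The sum converges absolutely, and the result holds for any $|\sigma_0|<\sigma_c$.

As a check, note that $\Phi=Z_3p^2+Z_5p^4+\dots$. For $p\to0$ the first term of (37) becomes $-(2\pi p/\lambda)^2(V\lambda/G)\,d\Delta T/d\lambda$, which is Langer's result [4].

Now let the gradient be weak, $\mu\ll1$, so that $s<2\sqrt\mu$ is small as well. Let also $1-\Lambda^2=O(\mu)$. In the sum in (37) we may set $R=1$. The sum is then negative, since $F_m(p)+F_{-m}(p)<2F_m(0)$ by convexity and $\Phi>0$.

The first term of (37) can be positive only for $p=O(\sqrt\mu)$. In this range,

$$\omega=\frac{4\vartheta V}{\lambda}\,p^2\left[\frac{1-\Lambda^2-a_1p^2}{p^2-sp+\mu}-a_2\right], \tag{38}$$

with

$$a_1=\frac{Z_5}{Z_3}=0.955,\qquad a_2=\frac{\pi^2}{12}+\frac{3S_1}{8Z_3}=1.220 .$$

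At zero stress, (38) reproduces the known overstability. The term $a_2$ adds $0.12\,\vartheta V\lambda$ to the phase diffusion coefficient. This has the form found empirically in Ref. [7], where the addition is about $0.15\,V\lambda$ near $\Lambda=1$.

Under stress, all modes of (38) decay if and only if

$$1-\Lambda^2<(a_1+a_2)p^2-a_2sp+a_2\mu$$

for all $p>0$. The right-hand side is smallest at $p_c=a_2s/[2(a_1+a_2)]$. The smallest stable spacing is therefore given by

$$\boxed{\;1-\Lambda_c^2=a_2\mu\left[1-\frac{a_2}{a_1+a_2}\left(\frac{\sigma_0}{\sigma_c}\right)^4\right]=1.22\,\mu\left[1-0.561\left(\frac{\sigma_0}{\sigma_c}\right)^4\right]\;} \tag{39}$$

where the limit $\vartheta\to0$ is taken first.

Stress thus removes up to 56% of the overstable range before the ATG threshold is reached. The instability leading to lamella elimination starts at the finite wave number $2\pi p_c/\lambda=1.12\,w_0/\gamma$. Unlike (31), the shift (39) survives as $\vartheta\to0$. For a symmetric eutectic with small contact angles, the minimum-undercooling criterion therefore misses the leading effect of stress.

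For an estimate we take the parameters of Ref. [8]: $T_e=400$ K, $m_i\Delta\tilde c=10$ K, $L_i=10$ J/cm³, $E'\approx10^5$ N/cm² and $d_0=10^{-3}\lambda$. Then $w_0\lambda/\gamma=0.02$ at 1 bar. For $\lambda=10\ \mu$m and $G=100$ K/cm we obtain $\mu=0.25$ and $\sigma_c\approx9$ bar.

The stress of 25 bar suggested by KKM would require a gradient about sixty times larger to keep the front stable. Below $\sigma_c$, Eqs. (25) and (31) indicate shifts of $\lambda_{\min}$ at the percent level. Equation (39) indicates a rise of $\Lambda_c$ of order ten percent. These figures are only indicative, since $s$ and μ are not very small here.

## VI. SUMMARY

The mean elastic energy density on a lamellar front is fixed by the bulk laminate, Eq. (8). This leads to the relation (9) between undercooling and spacing, valid for arbitrary front shape, stress, elastic contrast and misfit. The direct elastic term that can affect the spacing is proportional to the deviation from the eutectic composition.

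For small contact angles, the self-consistent solution (17) replaces the triangular front. The leading shift of the minimum, Eq. (21), contains only material and control parameters. It is negative in one interval of compositions adjacent to the eutectic point and positive outside it. At the eutectic composition a weaker effect remains, given by (26) and (31).

These steady states are unstable above the ATG threshold (33). Below it, the spectrum (37) of the symmetric eutectic shows that stress raises the smallest stable spacing. In a weak gradient the rise is proportional to $\sigma_0^4$. Measurements of the relaxation of spacing modulations, as performed without stress in Ref. [7], could test this prediction.

Contact angles of real eutectics are often not small. The results of Sec. III are unaffected by this, but the coefficients of Secs. IV and V would then have to be recomputed numerically. We have not treated the oscillatory and three-dimensional instabilities that limit large spacings.
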